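\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Vol}{\mathcal V}
\newcommand{\Col}{\mathcal E}
\newcommand{\Con}{\mathcal C}
\newcommand{\zz}{\mathbf z}

\title[Pinned simplex volumes in sets of small relative dimension]{Strongly Pinned Simplex Volumes in Sets of Small Relative Dimension}
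\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the volumes of $k$-simplices that have two prescribed vertices and their other vertices in a compact set $E\subset\R^d$. Palsson and Psaromiligkos showed that these volumes fill an interval when $\dimH(E)>(d+k-1)/2$. We prove that for every $\sigma>0$, every $k\geq k_0(\sigma)$ and every $d\geq k$, it suffices that $\dimH(E)>\max\{k-1,\sigma d\}$. In particular, the necessary threshold $k-1$ is sufficient throughout any range $d\leq Ck$ once $k$ is large. Even for positive measure and with no prescribed vertex, the threshold $k-1$ was previously known only for $d\leq3k-4$, and for fixed $k$ the known thresholds grew at least like $d/2$.

The main step is a Fourier decay estimate for the Gram determinant of independent random vectors with Frostman laws. It rests on a decomposition by convex bodies and on an inverse Littlewood--Offord estimate derived from the $ABC$ sum-product theorem. We also obtain the explicit threshold $\max\{k-1,(d-k+7)/2\}$ for all $k\geq4$, and the sharp threshold $d-1$ when $k=d\geq4$.
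\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Distances and volumes of simplices}

Falconer \cite{Falconer} showed that a compact set $E\subset\R^d$ with $\dimH(E)>(d+1)/2$ determines a set of distances of positive measure, and that no threshold below $d/2$ is possible. A proof that $d/2$ suffices has recently been announced \cite{OpenAI}. At the threshold $(d+1)/2$, Mattila and Sj\"olin \cite{MattilaSjolin} proved that the distance set contains an interval.

We consider the corresponding questions for volumes. For $2\leq k\leq d$, let
\begin{equation*}
\Vol_k(E)=\big\{|(x_1-x_0)\wedge\cdots\wedge(x_k-x_0)|:x_0,\ldots,x_k\in E\big\}.
\end{equation*}
Given affinely independent points $x_0,\ldots,x_{p-1}\in\R^d$, we write $\Vol_k^{x_0,\ldots,x_{p-1}}(E)$ for the set obtained by holding these $p$ vertices fixed while the others range over $E$. Following \cite{GIT22,PP}, a result is \textit{strongly pinned} if it holds for every choice of $x_0$, and \textit{doubly strongly pinned} if it holds for every pair $x_0\neq y$. Sets lying in a $(k-1)$-plane show that no threshold can be smaller than $k-1$.

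For $k=d$, Grafakos, Greenleaf, Iosevich and Palsson \cite{GGIP} conjectured that $\dimH(E)>d-1$ gives positive measure, and Shmerkin and Yavicoli \cite{SY} proved this. For $k<d$, Gaitan Montejo and Palsson \cite{GP} obtained the threshold $\max\{k-1,d-k+1\}$. The best positive-measure result is due to Borges, Foster, Iosevich, Ou and Palsson \cite{BFIOP}. They find a base in $E$ over which the volumes have positive measure when
\begin{equation}\label{eq:BFIOP}
\dimH(E)>\max\Big\{k-1,\frac{d-k+2}{2}\Big\},
\end{equation}
which is sharp for $d\leq3k-4$. They also show, by a lattice construction, that no threshold for $\Vol_k(E)$ can be smaller than
\begin{equation}\label{eq:lower}
\max\Big\{k-1,\frac{d}{2k}\Big\}.
\end{equation}

Less is known about nonempty interior. Greenleaf, Iosevich and Taylor \cite{GIT22} proved a strongly pinned result for $k=d\geq3$ at the threshold $d-1+1/d$. The main theorem of Palsson and Psaromiligkos \cite[Theorem~1.9]{PP} states that, for $3\leq k\leq d$, the set $\Vol_k^{x_0,y}(E)$ has nonempty interior when
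\begin{equation}\label{eq:PP}
\dimH(E)>\frac{d+k-1}{2}.
\end{equation}

\subsection{Main results}

For fixed $k$, both \eqref{eq:BFIOP} and \eqref{eq:PP} are asymptotic to $d/2$, while the coefficient of $d$ in \eqref{eq:lower} tends to zero with $k$. Our main theorem shows that the true coefficient tends to zero as well.

\begin{theorem}[Doubly strongly pinned volumes in small relative dimension]\label{thm:main}
For every $\sigma>0$ there is an integer $k_0$ with the following property. Let $k_0\leq k\leq d$, and let $E\subset\R^d$ be compact. If
\begin{equation*}
\dimH(E)>\max\{k-1,\sigma d\},
\end{equation*}
then $\Vol_k^{x_0,y}(E)$ has nonempty interior for every pair of distinct points $x_0,y\in\R^d$.
\end{theorem}

Taking $\sigma=1/(2C)$ determines the optimal threshold whenever $d$ is comparable to $k$.

\begin{corollary}[The sharp threshold]\label{cor:sharp}
For every $C\geq1$ there is an integer $k_0$ such that the following holds for $k_0\leq k\leq d\leq Ck$. If $E\subset\R^d$ is compact and $\dimH(E)>k-1$, then $\Vol_k^{x_0,y}(E)$ has nonempty interior for all $x_0\neq y$. The number $k-1$ cannot be lowered.
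\end{corollary}

The pins may be placed in $E$, so the same conclusions hold for $\Vol_k(E)$. For all large $k$ and all $d>3k-4$, this improves on \eqref{eq:BFIOP} even as a statement about the measure of $\Vol_k(E)$. Unlike \cite{BFIOP}, however, we do not fix a whole base. The proof gives no explicit value of $k_0$, and we do not reach the order of magnitude $d/k$ suggested by \eqref{eq:lower}; see Section~\ref{sec:future}.

Theorem~\ref{thm:main} comes from an estimate in which the number of vectors is fixed. Write $G(x_1,\ldots,x_k)=(x_a\cdot x_b)_{a,b}$ for the Gram matrix, so that $\det G=|x_1\wedge\cdots\wedge x_k|^2$, and put $e(t)=e^{2\pi it}$. A measure $\mu$ is $s$-Frostman if $\mu(B(x,r))\leq Cr^s$ for all $x$ and $r$.

\begin{theorem}[Fourier decay for Gram determinants]\label{thm:decay}
For every $0<\sigma<1$ there are integers $d_0\geq k\geq3$ with the following property. Let $d\geq d_0$, and let $\mu_1,\ldots,\mu_k$ be $\sigma d$-Frostman probability measures on the closed unit ball of $\R^d$. Suppose that at each point of $\supp\mu_1\times\cdots\times\supp\mu_k$ the matrix $G$ is invertible and $G^{-1}$ has no zero entry. Then
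\begin{equation*}
\Big|\int e\big(\lambda\det G(x_1,\ldots,x_k)\big)\,d\mu_1(x_1)\cdots d\mu_k(x_k)\Big|\lesssim|\lambda|^{-2}.
\end{equation*}
\end{theorem}

For small $k$ we have explicit thresholds, with a variable number of pins.

\begin{theorem}[Explicit thresholds]\label{thm:explicit}
Let $3\leq k\leq d$ and $0\leq p\leq k-2$, and let $E\subset\R^d$ be compact. If
\begin{equation*}
\dimH(E)>\max\Big\{k-1,\frac{d-k+3}{2}+p\Big\},
\end{equation*}
then $\Vol_k^{x_0,\ldots,x_{p-1}}(E)$ has nonempty interior for all affinely independent $x_0,\ldots,x_{p-1}\in\R^d$.
\end{theorem}

For $p=0$ this is a statement about $\Vol_k(E)$. For $p=2$ it improves on \eqref{eq:PP} for every $k\geq5$, and it is sharp when $d\leq3k-9$. At full rank, a separate short argument also covers the smallest cases.

\begin{theorem}[Full-rank volumes]\label{thm:full-rank}
Let $d\geq3$, and let $E\subset\R^d$ be compact with $\dimH(E)>d-1$. Then $\Vol_d^{x_0}(E)$ has nonempty interior for every $x_0$. If $d\geq4$, so does $\Vol_d^{x_0,y}(E)$ for all $x_0\neq y$.
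\end{theorem}

\subsection{The method}

At frequency $\lambda$ we work at the scale $\delta=1/\lambda$. We first cut the measures into pieces adapted to convex bodies, in the spirit of the convex factoring of Wang and Zahl \cite{WZ}. Some pieces may be mutually orthogonal. Positivity of the inner product and Ramsey's theorem nevertheless give many vectors whose inner products have a small positive dimension, even after conditioning on other entries of $G$.

Next we consider the component of a vector orthogonal to the span of many others. Its coefficients solve a linear system whose matrix is a Gram matrix. If one block of coefficients has dimension $\gamma$, a sum-product estimate shows that the right-hand side of the next block of equations has larger dimension, and hence so does the next block of coefficients. The combination of an inverse Littlewood--Offord theorem with a union bound over normal vectors comes from random matrix theory, in particular from Tao and Vu \cite{TV} and Rudelson and Vershynin \cite{RV}. The sum-product input is the $ABC$ theorem in the form proved by Orponen and Shmerkin \cite{OS}. Related uses of it for long sums and for flattening appear in \cite{Orponen,OdSS}. Once the dimension exceeds $1/2$, a bilinear $L^2$ estimate gives decay, as in Bourgain's work \cite{Bourgain}.

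Finally, we lower the rank by projecting along vectors of the set, as in \cite{PP}. There each step costs one dimension, and Ren's radial projection theorem \cite{Ren} removes this loss. Radial projections were used for the same purpose in \cite{BFIOP}, through the thin-plane estimates of Bright, Ortiz and Zakharov \cite{BOZ}.

\subsection{Organization}

Section~\ref{sec:preliminaries} fixes notation and states the results that we quote. Section~\ref{sec:decomposition} contains the decomposition, Section~\ref{sec:LO} the inverse Littlewood--Offord estimate, and Section~\ref{sec:normal} the estimate for normal vectors. These are combined in Section~\ref{sec:decay} to prove Theorem~\ref{thm:decay}. Section~\ref{sec:reduction} carries out the geometric reduction and proves the remaining theorems. Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:preliminaries}

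\subsection{Discretization}

The scale $\delta>0$ is always assumed sufficiently small. Implicit constants, and the required smallness of $\delta$, may depend on the ambient dimension, on the fixed parameters, on Frostman constants and on bounds for Gram matrices. They never depend on $\delta$ or on the sets and measures constructed from it. We write $B_r$ for the closed ball of radius $r$ about the origin, $|\cdot|$ for Lebesgue measure, $\#$ for cardinality, and
\begin{equation*}
[t]=\delta\lfloor t/\delta\rfloor.
\end{equation*}

A real random variable $Y$, or its law, is \textit{$(\gamma,\eps)$-spread} if
\begin{equation*}
\Prob(Y\in I)\leq\delta^{-\eps}|I|^\gamma
\qquad\text{for every interval $I$ with }|I|\geq\delta.
\end{equation*}
For $\Omega\subset\R^n$, let $\Con_r^\gamma(\Omega)$ be the infimum of $\sum|Q|^\gamma$ over all covers of $\Omega$ by axis-parallel boxes $Q$ whose sides all have length at least $r$. This content is subadditive, submultiplicative on Cartesian products, and nondecreasing in $r$. The usual proof of Frostman's lemma, stopped at scale $r$, shows that a nonempty set $T\subset[1,2]$ carries a finitely supported probability measure $\nu$ with
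\begin{equation}\label{eq:frostman}
\nu(I)\lesssim|I|^\gamma/\Con_r^\gamma(T)\qquad\text{for }|I|\geq r.
\end{equation}

\subsection{Collision probabilities}

If $W$ is a random vector and $W'$ is an independent copy, put
\begin{equation*}
\Col_r(W)=\Prob(|W-W'|\leq r).
\end{equation*}
This is comparable to $\sum_Q\Prob(W\in Q)^2$, where $Q$ runs over a grid of cubes of side $r$. Hence it changes by a bounded factor if $r$ is multiplied by a constant or $W$ is perturbed by $O(r)$. For independent real $W_1$ and $W_2$, Cauchy--Schwarz gives
\begin{equation}\label{eq:two-halves}
\sup_{|I|\leq r}\Prob(W_1+W_2\in I)\lesssim\Col_r(W_1)^{1/2}\Col_r(W_2)^{1/2}.
\end{equation}

\begin{lemma}[Bilinear estimate]\label{lem:bilinear}
Let $X,Y$ be bounded random vectors in $\R^n$, and let $\alpha,\beta$ be complex measures whose total variations are dominated by the laws of $X$ and $Y$. Let $Q$ be a matrix with $\|Q\|,\|Q^{-1}\|\lesssim1$, and let $|\tau|\approx\delta^{-1}$. Then
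\begin{equation*}
\Big|\iint e(\tau u\cdot Qv)\,d\alpha(u)\,d\beta(v)\Big|\lesssim\delta^{-n/2}\Col_\delta(X)^{1/2}\Col_\delta(Y)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Choose a Schwartz function $\varphi$ with compactly supported Fourier transform and with $|\varphi|\geq1$ on the range of $X$. Put $f(u)=\varphi(u)\int e(\tau u\cdot Qv)\,d\beta(v)$. When $\|f\|_2^2$ is expanded, only pairs with $|v-v'|\lesssim\delta$ contribute, so $\|f\|_2^2\lesssim\Col_\delta(Y)$. Since $\widehat f$ is supported in $B_{C/\delta}$, we have $f=f*\rho_\delta$ for an $L^1$-normalized Schwartz function $\rho_\delta$ at scale $\delta$. Therefore
\begin{equation*}
\int|f|\,d|\alpha|\leq\|f\|_2\,\big\||\rho_\delta|*|\alpha|\big\|_2\lesssim\|f\|_2\,\delta^{-n/2}\Col_\delta(X)^{1/2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Convex bodies}

A \textit{body} is a compact convex set with nonempty interior that is symmetric about the origin. We put $\|x\|_K=\sup_{z\in K}|x\cdot z|$. The unit ball of this norm is the polar body $K^\circ$, and $\|x\|_{K+L}=\|x\|_K+\|x\|_L$. We use two standard facts. If $L\subset K$ are bodies, then $K$ is covered by $\lesssim|K|/|L|$ translates of $L$. By John's theorem, $|K||K^\circ|\approx1$.

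\subsection{Sum-product and projection theorems}

Theorem~\ref{thm:decay} depends on the following result, which is \cite[Theorem~1.7]{OS} in the form given in the remark that follows it there.

\begin{theorem}[Orponen--Shmerkin]\label{thm:ABC}
Let $0<\beta\leq\alpha<1$ and $\alpha-\beta<\gamma\leq1$. There is $\chi_0>0$ such that the following holds for all small $r$. Let $U,V\subset r\Z\cap[0,1]$ be nonempty with $\#U\leq r^{-\alpha}$, and let $\nu$ be a probability measure on $[1,2]$. Suppose that, for all $x\in\R$ and $r\leq\rho\leq1$,
\begin{equation*}
\#(V\cap B(x,\rho))\leq r^{-\chi_0}\rho^\beta\,\#V,
\qquad
\nu(B(x,\rho))\leq r^{-\chi_0}\rho^\gamma.
\end{equation*}
Then there is $c\in\supp\nu$ such that, for every $\Gamma\subset U\times V$ with $\#\Gamma\geq r^{\chi_0}\#U\#V$, at least $r^{-\chi_0}\#U$ intervals of length $r$ are needed to cover $\{u+cv:(u,v)\in\Gamma\}$.
\end{theorem}

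The next two results are needed only in Section~\ref{sec:reduction}. The first is \cite[Theorem~1.1]{Ren}, as restated in \cite{BOZ}. The second combines Theorem~1.6 and Lemma~5.1 of \cite{PP}. We write $\pi_x(z)=(z-x)/|z-x|$, and $P_{x^\perp}$ for the orthogonal projection onto $x^\perp$.

\begin{theorem}[Ren]\label{thm:ren}
If a Borel set $X\subset\R^n$ is not contained in any affine $m$-plane, then
\begin{equation*}
\sup_{x\in X}\dimH\pi_x(X\setminus\{x\})\geq\min\{\dimH(X),m\}.
\end{equation*}
\end{theorem}

\begin{theorem}[Palsson--Psaromiligkos]\label{thm:PP}
Let $n\geq2$, and let $F\subset\R^n$ be compact.
\begin{enumerate}
\item If $\dimH(F)>(n+1)/2$, then $\Vol_2^0(F)$ has nonempty interior.
\item If $0\notin F$ and $\beta<\dimH(\pi_0(F))$, then $\dimH(P_{x^\perp}F)\geq\beta$ for some $x\in F$.
\end{enumerate}
\end{theorem}

\section{Decomposition into mutually resolving pieces}\label{sec:decomposition}

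Let $\alpha$ and $\beta$ be probability measures on $B_1\subset\R^d$. We say that $\beta$ \textit{resolves} $\alpha$ with parameters $(\kappa,\eps,M)$ if, for every probability measure $\alpha'\leq\delta^{-M}\alpha$,
\begin{equation*}
\beta\big(\{z:\text{the law of $[x\cdot z]$ under $\alpha'$ is not $(\kappa,\eps)$-spread}\}\big)\leq\delta^M.
\end{equation*}
In the next proposition it is essential that $\kappa$ does not depend on $\eps$ and that $k$ does not depend on $M$.

\begin{proposition}[Mutually resolving pieces]\label{prop:decomposition}
Let $0<\sigma<1$, $q=\lceil8/\sigma\rceil$ and $\kappa=\sigma/(24q)$. Given $\eps>0$ and an integer $\ell$, there is an integer $k\geq\ell$, and given also $M\geq1$, there is an integer $d_0$, such that the following holds.

Let $d\geq d_0$, and let $\mu_1,\ldots,\mu_k$ be $\sigma d$-Frostman probability measures on $B_1\subset\R^d$. Then $\mu_1\times\cdots\times\mu_k$ is the sum of a positive measure of mass $O(\delta^2)$ and finitely many positive multiples of products $\alpha_1\times\cdots\times\alpha_k$, where $\alpha_a$ is a normalized restriction of $\mu_a$. For each such product there is a set $I$ of $\ell$ indices such that $\alpha_b$ resolves $\alpha_a$ with parameters $(\kappa,\eps,M)$ for all distinct $a,b\in I$.
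\end{proposition}

\begin{proof}
Put $N=\lceil2/\eps\rceil$, $\mathcal R=\{\delta^{j/N}:1\leq j\leq N\}$ and $\theta=d^{-1/2}$. By Ramsey's theorem, we can choose $k$ so that every coloring of the pairs in $\{1,\ldots,k\}$ by $4^N$ colors has a monochromatic set of size $\max\{\ell,q+1\}$. Choose $d_0$ so that, for all $d\geq d_0$,
\begin{equation}\label{eq:d0}
\frac{\sigma d}{4N}>4+\sqrt d,
\qquad
\frac{\kappa(d-1)}{N}>M+2+(M+3)\sqrt d.
\end{equation}

\textit{Step 1: pieces adapted to convex bodies.}
Let $\mathcal K$ be the family of bodies $K$ with $B_\delta\subset K\subset B_1$. Fix $a$, and start with $R=B_1$. While $\mu_a(R)\geq\delta^2$, choose $K\in\mathcal K$ for which $\mu_a(R\cap K)|K|^{-\theta}$ is at least half of its supremum. Call $R\cap K$ a \textit{piece}, and remove it from $R$. Comparison with the body $B_1$ gives
\begin{equation*}
\mu_a(R\cap K)\gtrsim\delta^2|K|^\theta\gtrsim\delta^{2+\sqrt d},
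\end{equation*}
so the process stops.

Now fix one piece for each $a$. Let $K_a$ be its body and let $\beta_a$ be the normalized restriction of $\mu_a$ to it. By the choice of $K_a$,
\begin{equation}\label{eq:regular}
\beta_a(K)\leq2\big(|K|/|K_a|\big)^\theta\qquad\text{for all }K\in\mathcal K.
\end{equation}

\textit{Step 2: heavy points.}
For $b\neq a$ and $r\in\mathcal R$, call a point $x$ of the $a$th piece \textit{$(b,r)$-heavy} if
\begin{equation*}
\beta_a(x+rK_b^\circ)\geq r^{3\kappa d}.
\end{equation*}
Partition the $a$th piece according to the set of pairs $(b,r)$ for which a point is heavy. There are at most $2^{kN}$ parts, and we discard those of $\beta_a$-measure less than $\delta^2$. The mass removed from $\mu_1\times\cdots\times\mu_k$ in Steps 1 and 2 is $O(\delta^2)$.

Fix one remaining part $X_a$ for each $a$, and let $\alpha_a$ be the normalized restriction of $\mu_a$ to $X_a$. These are the products in the statement. We have
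\begin{equation}\label{eq:part}
X_a\subset K_a,\qquad\alpha_a\leq\delta^{-2}\beta_a,\qquad\mu_a(X_a)\gtrsim\delta^{4+\sqrt d}.
\end{equation}
For each $(b,r)$, either all points of $X_a$ are $(b,r)$-heavy or none are.

\textit{Step 3: a set of indices with no heavy pair.}
Color a pair $a<b$ by two subsets of $\mathcal R$: the set of $r$ for which $X_a$ is $(b,r)$-heavy, and the set of $r$ for which $X_b$ is $(a,r)$-heavy. Let $I$ be a monochromatic set of size $\max\{\ell,q+1\}$. We claim that both subsets are empty on $I$.

Suppose not. Listing elements of $I$ in increasing or decreasing order, we find $r\in\mathcal R$ and $a_0,\ldots,a_q$ such that $X_{a_i}$ is $(a_j,r)$-heavy whenever $j<i$. Put
\begin{equation*}
L_i=B_r+K_{a_0}+\cdots+K_{a_i}.
\end{equation*}
Since $|L_q|/|L_0|\lesssim r^{-d}$, some $1\leq i\leq q$ satisfies $|L_i|/|L_{i-1}|\lesssim r^{-d/q}$. Thus $X_{a_i}\subset L_i$ is covered by $\lesssim r^{-d/q}$ translates of $L_{i-1}$. Also, for each $j<i$, there are at most $r^{-3\kappa d}$ disjoint translates of $rK_{a_j}^\circ$ centered in $X_{a_i}$, by heaviness. Hence $X_{a_i}$ is covered by at most $r^{-3\kappa d}$ translates of $2rK_{a_j}^\circ$.

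Intersecting these covers, we divide $X_{a_i}$ into $\lesssim r^{-d/q-3q\kappa d}\leq r^{-\sigma d/4}$ sets. If $u$ is the difference of two points in one of them, then $u\in2L_{i-1}$ and $\|u\|_{K_{a_j}}\leq4r$ for $j<i$. Consequently,
\begin{equation*}
|u|^2=u\cdot u\leq2\|u\|_{L_{i-1}}=2r|u|+2\sum_{j<i}\|u\|_{K_{a_j}}\lesssim r.
\end{equation*}
So each set has diameter $O(r^{1/2})$, and the Frostman condition gives
\begin{equation*}
\mu_{a_i}(X_{a_i})\lesssim r^{-\sigma d/4}r^{\sigma d/2}\leq\delta^{\sigma d/(4N)}.
\end{equation*}
This contradicts \eqref{eq:part} and \eqref{eq:d0}, and proves the claim.

\textit{Step 4: pairs that are not heavy resolve each other.}
Let $a,b\in I$ be distinct, let $\alpha'\leq\delta^{-M}\alpha_a$ be a probability measure, and let $r\in\mathcal R$. Let $Z_r$ be the set of $z\in X_b$ for which some slab $\{x:jr\leq x\cdot z<(j+1)r\}$, with $j\in\Z$, has $\alpha'$-measure at least $r^\kappa$. Let $S_z$ be the first such slab. We claim that
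\begin{equation}\label{eq:Zr}
\alpha_b(Z_r)\leq\delta^M/N.
\end{equation}

Suppose not. Let $\zeta$ be the normalized restriction of $\alpha_b$ to $Z_r$, and put $\phi(x)=\zeta(\{z:x\in S_z\})$. Then $\int\phi\,d\alpha'\geq r^\kappa$, so $\phi\geq r^\kappa/2$ on a set of $\alpha'$-measure at least $r^\kappa/2$. Fix $x$ in this set, and let $\zeta_x$ be the normalized restriction of $\zeta$ to $\{z:x\in S_z\}$. Note that $\zeta_x\lesssim\delta^{-M-3}\beta_b$.

For $\zz=(z_1,\ldots,z_{2d})\in X_b^{2d}$, let $K(\zz)\subset K_b$ be the convex hull of $B_\delta$ and the points $\pm z_i$. Among any $2d+1$ vectors, choose a basis of their span with maximal volume. By Cramer's rule, every other vector is a combination of this basis with coefficients in $[-1,1]$. So at most $d$ of the vectors lie outside the $d$-fold dilate of the body generated by the other $2d$. By symmetry, if the $z_i$ are independent with law $\zeta_x$, then $\Exp\,\zeta_x(dK(\zz))\geq1/2$. With probability at least $1/4$ we therefore have $\zeta_x(dK(\zz))\geq1/4$. In that case \eqref{eq:regular}, applied to $dK(\zz)\cap B_1$, gives
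\begin{equation}\label{eq:large-hull}
|K(\zz)|\gtrsim\delta^{(M+3)\sqrt d}|K_b|.
\end{equation}
Thus, if $x$ has law $\alpha'$ and the $z_i$ are chosen independently with law $\zeta$, the probability that \eqref{eq:large-hull} holds and $x\in\bigcap_iS_{z_i}$ is at least $\frac14(r^\kappa/2)^{2d+1}$. By Fubini's theorem, some $\zz$ satisfies \eqref{eq:large-hull} and
\begin{equation*}
\alpha'\Big(\bigcap_iS_{z_i}\Big)\gtrsim r^{\kappa(2d+1)}.
\end{equation*}

The set $B_1\cap\bigcap_iS_{z_i}$ lies in a translate of $2rK(\zz)^\circ$. It is therefore covered by
\begin{equation*}
\lesssim|K(\zz)^\circ|/|K_b^\circ|\lesssim\delta^{-(M+3)\sqrt d}
\end{equation*}
translates of $\frac r2K_b^\circ$. A translate that meets $X_a$ has $\beta_a$-measure less than $r^{3\kappa d}$, because no point of $X_a$ is $(b,r)$-heavy. Since $\alpha'\leq\delta^{-M-2}\beta_a$, we obtain
\begin{equation*}
r^{\kappa(2d+1)}\lesssim\delta^{-M-2-(M+3)\sqrt d}\,r^{3\kappa d}.
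\end{equation*}
As $r\leq\delta^{1/N}$, this contradicts \eqref{eq:d0}, and \eqref{eq:Zr} follows.

Finally, let $z\in X_b$ lie in none of the sets $Z_r$. Given an interval of length $\rho\in[\delta,1]$, choose $r\in\mathcal R\cup\{1\}$ with $\rho\leq r\leq\delta^{-1/N}\rho$. Under $\alpha'$, the variable $[x\cdot z]$ lies in this interval with probability at most $3r^\kappa\leq\delta^{-\eps}\rho^\kappa$. Hence $\alpha_b$ resolves $\alpha_a$.
\end{proof}

\section{An inverse Littlewood--Offord estimate}\label{sec:LO}

In this section $0<\kappa\leq\gamma$ and $\gamma+\kappa<1$. The constant $A\geq1$ is arbitrary. It affects how small the scale must be, but none of the exponents.

\begin{lemma}[Flattening]\label{lem:flattening}
There is $\chi=\chi(\kappa,\gamma)\in(0,1)$ such that the following holds for all small $r$. Let $W,Y$ be independent real random variables bounded by $A$. Suppose that $\Col_r(W)\geq r^{\gamma+2\kappa/3}$ and that $\Prob(Y\in I)\leq r^{-\chi}|I|^\kappa$ whenever $|I|\geq r$. Then
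\begin{equation*}
T(W,Y)=\{c\in[-A,A]:\Col_r(W+cY)\geq r^\chi\Col_r(W)\}
\end{equation*}
satisfies $\Con_r^\gamma(T(W,Y))\leq r^\chi$.
\end{lemma}

\begin{proof}
Write $s\lessapprox t$ for $s\leq r^{-C\chi}t$, where $C$ depends only on $\kappa$ and $\gamma$. For small $r$ this absorbs logarithms and constants depending on $A$.

Suppose that the conclusion fails. The interval $|c|\leq r^{2\chi/\gamma}$ has content $O(r^{2\chi})$. Hence some interval $\pm[2^j,2^{j+1}]$ with $1\lessapprox2^j\leq A$ contains a part of $T(W,Y)$ of content $\gtrapprox1$. Move the factor $\pm2^j$ from $c$ to $Y$. Then translate $W$ and $Y$, multiply both by a small constant, and round both to $r\Z$. We obtain mass functions $f,g$ on $r\Z\cap[0,1]$ and a set $T\subset[1,2]$ with $\Con_r^\gamma(T)\gtrapprox1$ such that
\begin{equation*}
\|f\|_2^2\gtrapprox r^{\gamma+2\kappa/3},
\qquad
g(I)\lessapprox|I|^\kappa\ \ (|I|\geq r),
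\qquad
\|f*_cg\|_2\gtrapprox\|f\|_2\ \ (c\in T).
\end{equation*}
Here the norms refer to counting measure, and for $t\in r\Z$ the quantity $f*_cg(t)$ is the sum of $f(u)g(v)$ over all pairs with $u+cv\in[t,t+r)$. Minkowski's inequality gives $\|f*_cg\|_2\leq\|f\|_2\|g\|_1$.

Values of $f$ and $g$ below $r^3$ contribute negligibly, and the others fall into $O(\log(1/r))$ dyadic ranges. After passing to a subset of $T$ of content $\gtrapprox1$, we find sets $U$ and $V$, on which $f$ and $g$ respectively are constant up to a factor $2$, such that
\begin{equation}\label{eq:level-sets}
\|(f1_U)*_c(g1_V)\|_2\gtrapprox\|f\|_2\qquad\text{for all }c\in T.
\end{equation}
It follows that $g(V)\gtrapprox1$ and $\|f1_U\|_2\gtrapprox\|f\|_2$. Hence
\begin{equation*}
\#(V\cap I)\lessapprox|I|^\kappa\,\#V\ \ (|I|\geq r),
\qquad
\#U\lesssim\|f1_U\|_2^{-2}\lessapprox r^{-\gamma-2\kappa/3}.
\end{equation*}

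Fix $c\in T$ and put $N=1_U*_c1_V$. Then $N\leq\#V$ and $\sum N=\#U\#V$, while \eqref{eq:level-sets} gives $\sum N^2\gtrapprox\#U(\#V)^2$. Call $t$ popular if $N(t)\geq\sum N^2/(2\#U\#V)$. There are $\lessapprox\#U$ popular values, and they account for at least half of $\sum N^2$. So the pairs $(u,v)$ counted by the popular values form a set $\Gamma$ with $\#\Gamma\gtrapprox\#U\#V$, and $\{u+cv:(u,v)\in\Gamma\}$ is covered by $\lessapprox\#U$ intervals of length $r$.

For sufficiently small $\chi$, this contradicts Theorem~\ref{thm:ABC} with $\alpha=\gamma+3\kappa/4$, $\beta=\kappa$, and the measure $\nu$ on $T$ given by \eqref{eq:frostman}.
\end{proof}

\begin{proposition}[Inverse Littlewood--Offord estimate]\label{prop:LO}
There is an integer $n_0(\kappa,\gamma)$, and for each $0<\eps'<1$ there is $\eta=\eta(\kappa,\gamma,\eps')>0$, such that the following holds for $n\geq n_0$. Let $Y_1,\ldots,Y_n$ be independent, bounded by $2$, and $(\kappa,\eta)$-spread. Let $\Omega$ be the set of $c\in[-A,A]^n$ for which $\sum c_aY_a$ is not $(\gamma+\kappa/2,\eps')$-spread. Then $\Con_\delta^\gamma(\Omega)\leq\delta^\eta$.
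\end{proposition}

\begin{proof}
Take $\chi$ from Lemma~\ref{lem:flattening} and put $\eta=\chi\eps'/2$. If $c\in\Omega$, there is a dyadic number $r\in[\delta,2\delta^{\eps'}]$ such that $\sum c_aY_a$ lies in some interval of length $r$ with probability $\gtrsim r^{\gamma+\kappa/2}$. For such $r$ we have $\delta^{-\eta}\leq r^{-\chi}$, so each $Y_a$ satisfies the hypothesis of the lemma.

Let $\bar c_a$ be $c_a$ rounded to $r\Z$, and put $W_S=\sum_{a\in S}\bar c_aY_a$. Split the indices into two halves, each of size at least $\lfloor n/2\rfloor$. For one of the halves, say $H$,
\begin{equation*}
\Col_r(W_S)\geq r^{\gamma+2\kappa/3}\qquad\text{for all }S\subset H.
\end{equation*}
Indeed, otherwise \eqref{eq:two-halves} and independence would bound the above probability by $O(r^{\gamma+2\kappa/3})$.

Start with $S=\varnothing$, and add an index $a\in H\setminus S$ to $S$ as long as there is one with $\Col_r(W_{S\cup\{a\}})<r^\chi\Col_r(W_S)$. This stops with $\#S\leq1/\chi$. At that point $\bar c_a\in T(W_S,Y_a)$ for every $a\in H\setminus S$.

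For given $r$, $H$ and $S$, there are $O(r^{-1/\chi})$ possibilities for $(\bar c_a)_{a\in S}$. Each of them confines every coordinate $c_a$ with $a\in H\setminus S$ to a set of content $O(r^\chi)$, by Lemma~\ref{lem:flattening}. The other coordinates lie in $[-A,A]$. So the vectors $c$ that give rise to a given $r$ form a set whose $\Con_r^\gamma$-content is
\begin{equation*}
\lesssim r^{-1/\chi}\,r^{\chi(\lfloor n/2\rfloor-1/\chi)}\leq r,
\end{equation*}
provided that $n_0$ is large in terms of $\chi$. Summing over $r$ gives $\Con_\delta^\gamma(\Omega)\lesssim\delta^{\eps'}$, and $\eta\leq\eps'/2$.
\end{proof}

\section{The small-ball estimate for normal vectors}\label{sec:normal}

Let $\{0\}$, $P$ and $Z$ be disjoint finite index sets. Let $x_a$, for $a\in\{0\}\cup P\cup Z$, be independent random vectors in $B_1\subset\R^d$ with laws $\alpha_a$, and let $x_0'$ be a further independent vector with law $\alpha_0$. Assume that the Gram matrix of $(x_a)_{a\in P}$ has a uniformly bounded inverse. Let $w$ be the component of $x_0-x_0'$ orthogonal to the vectors $x_a$, $a\in P$. Thus, with $c_0=1$,
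\begin{equation}\label{eq:normal}
w=-x_0'+\sum_{a\in\{0\}\cup P}c_ax_a,
\qquad
w\cdot x_b=0\quad(b\in P),
\end{equation}
and the random coefficients $c_a$ are uniformly bounded.

\begin{proposition}[Small-ball estimate]\label{prop:small-ball}
For $0<\kappa\leq1/8$ there are integers $m,\ell_0\geq1$ and a number $\eps>0$, depending only on $\kappa$, with the following property. Let $\#Z=2m$ and $M\geq\#P+3m+10$. Suppose that there is $P_0\subset P$ with $\#P_0=\ell_0$ such that $\alpha_b$ resolves $\alpha_a$ with parameters $(\kappa,\eps,M)$ whenever $a\in\{0\}\cup P_0$, $b\in P_0\cup Z$ and $a\neq b$. Then
\begin{equation*}
\Prob\big(|w\cdot x_b|\leq\delta\text{ for all }b\in Z\big)\lesssim\delta^{m+10}.
\end{equation*}
\end{proposition}

The point is that $2m$ conditions give an exponent larger than $m$, however small $\kappa$ may be.

\subsection{Parameters and links}

Put $\gamma_i=\kappa+i\kappa/2$, and let $L$ be the least integer with $\gamma_L\geq3/4$. With the notation of Proposition~\ref{prop:LO}, set
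\begin{equation*}
n=\max_{0\leq i<L}n_0(\kappa,\gamma_i),\qquad m=6n+30,\qquad\eps_L=\frac1{12},
\end{equation*}
and define, for $i=L-1,\ldots,0$ in this order,
\begin{equation*}
\eta_i=\eta(\kappa,\gamma_i,\eps_{i+1}),\qquad\eps_i=\frac{\eta_i}{2n}.
\end{equation*}
Let $\eps=\min_i\eps_i$. Choose an integer $h$ with $h\eta_i/2\geq m+2n+10$ for all $i<L$, and put $\ell_0=Lhn$.

Divide $P_0$ into levels $I_1,\ldots,I_L$, each consisting of $h$ \textit{groups} of $n$ indices. Let $I_0=\{0\}$, regarded as one group, and let $I_{L+1}=Z$. Order each level arbitrarily. For $0\leq i\leq L$, a \textit{link of level $i$} is a pair $(S',S)$, where $S$ is a group in $I_i$ and $S'$ is a group in $I_{i-1}$. For $i=0$ we take $S'=\varnothing$.

Given such a link and $b\in I_{i+1}$, put
\begin{equation*}
R=P\setminus(S\cup S'),
\qquad
T_b=(R\setminus I_{i+1})\cup\{j\in I_{i+1}:j<b\}.
\end{equation*}
For $a\in S$, let $\nu_{ab}$ be the law of $[x\cdot x_b]$, where $x$ is distributed according to $\alpha_a$ conditioned on the cell
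\begin{equation}\label{eq:cell}
\{x:[x\cdot x_j]=[x_a\cdot x_j]\text{ for all }j\in T_b\}.
\end{equation}
This random measure depends only on $x_a$, $x_b$ and $(x_j)_{j\in T_b}$. In particular,
\begin{equation}\label{eq:independence}
\text{the measures $\nu_{ab}$ of the link $(S',S)$ do not depend on $(x_j)_{j\in S'}$.}
\end{equation}

The link is \textit{regular} if all its measures $\nu_{ab}$ are $(\kappa,\eps)$-spread. It is \textit{good} if, for each $b\in I_{i+1}$, the sum $\sum_{a\in S}c_aY_a$ is $(\gamma_i,\eps_i)$-spread. Here the $c_a$ are the coefficients in \eqref{eq:normal}, treated as constants, and the $Y_a$ are auxiliary independent variables with laws $\nu_{ab}$.

\begin{lemma}[Regular links]\label{lem:regular}
Outside an event of probability $O(\delta^{m+10})$, every link is regular.
\end{lemma}

\begin{proof}
Fix a link, indices $a$ and $b$, and the vectors $(x_j)_{j\in T_b}$. There are $O(\delta^{-\#P-2m})$ cells \eqref{eq:cell}. The probability that $x_a$ lies in a cell of $\alpha_a$-measure less than $\delta^M$ is therefore $O(\delta^{m+10})$. For any other cell, the conditioned measure is at most $\delta^{-M}\alpha_a$. Since $x_b$ is independent of the cell and $\alpha_b$ resolves $\alpha_a$, the measure $\nu_{ab}$ then fails to be $(\kappa,\eps)$-spread with probability at most $\delta^M$.
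\end{proof}

\subsection{Passing to the next level}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $(S',S)$ be a link of level $i$. Fix $x_0'$ and all $x_j$ with $j\notin S$, and let $\Prob_S$ denote probability over $(x_a)_{a\in S}$.
\begin{enumerate}
\item If $i<L$, then every Borel set $\Omega\subset\R^{I_{i+1}}$ satisfies
\begin{equation*}
\Prob_S\big((S',S)\text{ is good and }(c_b)_{b\in I_{i+1}}\in\Omega\big)\lesssim\delta^{-2n-\eps_ihn}\,\Con_\delta^{\gamma_i}(\Omega).
\end{equation*}
\item If $i=L$, then
\begin{equation*}
\Prob_S\big((S',S)\text{ is good and }|w\cdot x_b|\leq\delta\text{ for all }b\in Z\big)\lesssim\delta^{m+10}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $(c_a)_{a\in S\cup S'}$ is within $\delta$, in each coordinate, of one of $O(\delta^{-2n})$ fixed vectors $\bar c$. We bound the part of the event on which it is close to a given $\bar c$, and then sum over $\bar c$. We do not condition on this closeness. We do condition on the rounded products $[x_a\cdot x_j]$ with $a\in S$ and $j\in R\setminus I_{i+1}$. Put
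\begin{equation*}
\xi_b=\sum_{a\in S}\bar c_a[x_a\cdot x_b],\qquad b\in I_{i+1}.
\end{equation*}

Let $G_R$ be the Gram matrix of $(x_j)_{j\in R}$, which is fixed, and let $c_R=(c_j)_{j\in R}$. For $b\in R$, the equation $w\cdot x_b=0$ reads
\begin{equation*}
(G_Rc_R)_b=x_0'\cdot x_b-\sum_{a\in\{0\}\cup S'\cup S}c_a\,x_a\cdot x_b.
\end{equation*}
On our event, the right-hand side equals a number determined by $\bar c$ and the conditioning, minus $\xi_b$ if $b\in I_{i+1}$, plus $O(\delta)$.

Consider (1). We may assume that $\Omega$ is a box with sides at least $\delta$. Solving the system gives
\begin{equation*}
(c_b)_{b\in I_{i+1}}=v-Q\xi+O(\delta),
\end{equation*}
where $v$ is determined by $\bar c$ and the conditioning, and $Q$ is a principal submatrix of $G_R^{-1}$. As $G_R$ is positive definite with bounded norm and bounded inverse, $Q$ and $Q^{-1}$ are bounded. Hence $\xi$ lies in a known translate of a body $K\supset B_\delta$ with $|K|\lesssim|\Omega|$.

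In (2), the set $I_{i+1}=Z$ is disjoint from $R$, so $c_R$ is known up to $O(\delta)$. For $b\in Z$, the number $w\cdot x_b-\xi_b$ is then known up to $O(\delta)$ as well. So in this case $\xi$ lies in a known translate of $K=B_{C\delta}$.

In both cases, put
\begin{equation*}
\rho_b=\max\{|u_b|:u\in K\text{ and }u_j=0\text{ for all }j<b\}\geq\delta.
\end{equation*}
Vectors attaining these maxima form a triangular matrix, so $\prod_b\rho_b\lesssim|K|$. Once $(\xi_j)_{j<b}$ is known, membership of $\xi$ in the given translate of $K$ confines $\xi_b$ to an interval of length $2\rho_b$.

Now reveal the columns $([x_a\cdot x_b])_{a\in S}$ one at a time, for $b\in I_{i+1}$ in increasing order. Just before column $b$ is revealed, the vectors $x_a$, $a\in S$, are independent and conditioned on their cells \eqref{eq:cell}. The entries of the column are therefore independent with laws $\nu_{ab}$, and these laws are already known. Let $H_b$ be the event that the resulting conditional law of $\xi_b$ gives mass at most $C\delta^{-\eps_i}|I|^{\gamma_i}$ to every interval $I$ with $|I|\geq\delta$. It is decided before column $b$ is revealed. If the link is good and $c$ is close to $\bar c$, then every $H_b$ occurs, provided $C$ is large. By successive conditioning, the probability that all the $H_b$ occur and $\xi$ lies in the translate of $K$ is
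\begin{equation*}
\lesssim\prod_{b\in I_{i+1}}\delta^{-\eps_i}\rho_b^{\gamma_i}\lesssim\delta^{-\eps_i\#I_{i+1}}|K|^{\gamma_i}.
\end{equation*}
Summation over $\bar c$ proves (1). In (2) it gives
\begin{equation*}
\delta^{-2n}\delta^{2m(\gamma_L-\eps_L)}\leq\delta^{-2n+4m/3}=\delta^{m+10}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small-ball}]
Fix a link $(S',S)$ of level $i<L$. Consider the event $\mathcal B$ that this link is good, and that all $h$ links $(S,S'')$ of level $i+1$ are regular but none of them is good. We claim that $\Prob(\mathcal B)\lesssim\delta^{m+10}$.

Fix all vectors other than $(x_a)_{a\in S}$. By \eqref{eq:independence}, this fixes the measures of all the links $(S,S'')$, and we may assume that these links are regular. Apply Proposition~\ref{prop:LO} once for each $b\in I_{i+2}$. It shows that $(S,S'')$ is good unless $(c_a)_{a\in S''}$ belongs to a fixed set $\Omega_{S''}$ with $\Con_\delta^{\gamma_i}(\Omega_{S''})\lesssim\delta^{\eta_i}$. On $\mathcal B$, the vector $(c_a)_{a\in I_{i+1}}$ thus lies in $\prod_{S''}\Omega_{S''}$, whose content is $\lesssim\delta^{h\eta_i}$. Lemma~\ref{lem:transfer}(1) gives
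\begin{equation*}
\Prob_S(\mathcal B)\lesssim\delta^{-2n-\eps_ihn+h\eta_i}=\delta^{-2n+h\eta_i/2}\leq\delta^{m+10},
\end{equation*}
which proves the claim.

The link of level $0$ is good whenever it is regular, since $c_0=1$, $\gamma_0=\kappa$ and $\eps\leq\eps_0$. The number of links is bounded. By Lemma~\ref{lem:regular} and the claim, outside an event of probability $O(\delta^{m+10})$ there is a good link of every level, and in particular of level $L$. Lemma~\ref{lem:transfer}(2), summed over the links of level $L$, completes the proof.
\end{proof}

\section{Fourier decay for Gram determinants}\label{sec:decay}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Take $\kappa$ from Proposition~\ref{prop:decomposition}, and then $m,\ell_0,\eps$ from Proposition~\ref{prop:small-ball}. Take $k$ from Proposition~\ref{prop:decomposition} with $\ell=\ell_0+m+2$. Put $M=k+3m+10$, and take the corresponding $d_0\geq k$.

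We may assume that $\lambda$ is large and positive. Put $\delta=1/\lambda$. By Proposition~\ref{prop:decomposition}, it is enough to prove
\begin{equation}\label{eq:goal}
|\Exp\,e(\lambda\det G)|\lesssim\delta^2
\end{equation}
for independent vectors with laws $\alpha_1,\ldots,\alpha_k$, of which $\ell$ resolve one another. Among these $\ell$ vectors, call two $x$ and $y$, and call $m$ others $\zz=(z_1,\ldots,z_m)$. Let $P$ be the index set of the remaining $k-m-2$ vectors, and denote those vectors collectively by $V$. The set $P$ contains $\ell_0$ of the mutually resolving indices.

Let $\Pi$ be the projection onto the orthogonal complement of the span of $V$ and $\zz$, and let $D$ be the Gram determinant of $(V,\zz)$. Then
\begin{equation*}
\det G=D(p_1p_2-g^2),\qquad p_1=|\Pi x|^2,\quad p_2=|\Pi y|^2,\quad g=\Pi x\cdot\Pi y.
\end{equation*}
The entry of $G^{-1}$ corresponding to $x$ and $y$ is $-g/(p_1p_2-g^2)$. By the hypothesis and compactness, $D\approx1$ and $|g|\approx1$.

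Choose $\psi\in C_c^\infty(\R^3)$ that equals $1$ on the range of $(p_1,p_2,g)$ and is supported away from $g=0$. Regard $\psi\,e(\lambda D(p_1p_2-g^2))$ as a function of $(p_1,p_2,g)$. Its Fourier transform is bounded. By nonstationary phase, it is $O((\lambda+|\xi|)^{-10})$ outside
\begin{equation*}
\Xi=\{\xi\in\R^3:|\xi|\leq C\lambda,\ |\xi_3|\geq\lambda/C\},
\end{equation*}
uniformly in $D$. Since $|\Xi|\lesssim\delta^{-3}$, Fourier inversion reduces \eqref{eq:goal} to the bound
\begin{equation}\label{eq:T}
\Theta:=\Exp_{V,\zz}\big|\Exp_{x,y}\,e(\xi_1p_1+\xi_2p_2+\xi_3g)\big|\lesssim\delta^5\qquad(\xi\in\Xi).
\end{equation}

Let $\Pi_0$ be the projection onto the orthogonal complement of the span of $V$ alone. Put $b_\zz(x)=(\Pi_0x\cdot z_j)_{j\leq m}$, and let $H_\zz$ be the Gram matrix of the vectors $\Pi_0z_j$. Both $H_\zz$ and its inverse are bounded, and
\begin{equation*}
g=\Pi_0x\cdot\Pi_0y-b_\zz(x)\cdot H_\zz^{-1}b_\zz(y).
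\end{equation*}
The first term does not involve $\zz$, and we remove it by Cauchy--Schwarz. Replace the absolute value in \eqref{eq:T} by a unimodular factor depending on $(V,\zz)$, move $\Exp_\zz$ inside, and apply Cauchy--Schwarz in $(V,x,y)$. With $\zz'$ an independent copy of $\zz$, this gives
\begin{equation*}
\Theta^2\leq\Exp_{V,\zz,\zz'}\big|\Exp_{x,y}\,\phi_1(x)\phi_2(y)\,e\big(\xi_3B(x)\cdot QB(y)\big)\big|.
\end{equation*}
Here $B=(b_\zz,b_{\zz'})$ takes values in $\R^{2m}$, the matrix $Q$ is block diagonal with blocks $-H_\zz^{-1}$ and $H_{\zz'}^{-1}$, and $\phi_1,\phi_2$ are unimodular functions that also depend on $(V,\zz,\zz')$. Lemma~\ref{lem:bilinear} and Cauchy--Schwarz yield
\begin{equation*}
\Theta^2\lesssim\delta^{-m}\big(\Exp_{V,\zz,\zz'}\Col_\delta(B(x))\big)^{1/2}\big(\Exp_{V,\zz,\zz'}\Col_\delta(B(y))\big)^{1/2}.
\end{equation*}

Let $x'$ be an independent copy of $x$. The coordinates of $B(x)-B(x')$ are the inner products of $w=\Pi_0(x-x')$ with the $2m$ independent vectors in $\zz$ and $\zz'$. Proposition~\ref{prop:small-ball} therefore bounds the first expectation by $O(\delta^{m+10})$, and likewise the second. Thus $\Theta^2\lesssim\delta^{10}$, which is \eqref{eq:T}.
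\end{proof}

\begin{corollary}[Volumes of fixed rank]\label{cor:fixed-rank}
Let $0<\sigma<1$, and let $k$ and $d_0$ be as in Theorem~\ref{thm:decay}. If $F\subset\R^n$ is compact and $\dimH(F)>\max\{\sigma n,d_0\}$, then $\Vol_k^0(F)$ has nonempty interior.
\end{corollary}

\begin{proof}
After scaling, $F\subset B_1$. Take an $s$-Frostman measure on $F$ with $s>\max\{\sigma n,d_0\}$. Restrict it to a linear subspace of least dimension among those of positive measure, and identify this subspace with $\R^d$. Then $d\geq s>d_0$, and the restriction $\mu$ is $\sigma d$-Frostman and vanishes on proper linear subspaces.

For $\mu^k$-almost every tuple, the vectors are linearly independent. An off-diagonal entry $(G^{-1})_{ab}$ vanishes exactly when $x_a$ is orthogonal to the component of $x_b$ normal to the other $k-2$ vectors, and this is a null event. The diagonal entries are positive. So some tuple in $(\supp\mu)^k$ satisfies the nondegeneracy condition of Theorem~\ref{thm:decay}. Let $\mu_1,\ldots,\mu_k$ be the normalized restrictions of $\mu$ to small balls about its points.

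By Theorem~\ref{thm:decay}, the law of $\det G$ has integrable Fourier transform, and hence a continuous density. Its support therefore contains an interval, and it lies in the compact set $\{t^2:t\in\Vol_k^0(F)\}$.
\end{proof}

\section{Geometric reduction and simplex-volume consequences}\label{sec:reduction}

For a compact set $F\subset\R^n$, let $\omega(F)$ be the Hausdorff dimension of $\pi_0(F\setminus\{0\})$. Equivalently, it is the dimension of the image of $F\setminus\{0\}$ in projective space. We have $\dimH(F)-1\leq\omega(F)\leq\dimH(F)$. For $x\in F\setminus\{0\}$,
\begin{equation}\label{eq:rank-drop}
|x|\,\Vol_{j-1}^0(P_{x^\perp}F)\subset\Vol_j^0(F).
\end{equation}

Suppose that $p\geq1$ vertices are prescribed, and let $F\subset\R^{d-p+1}$ be the projection of $E-x_0$ onto the orthogonal complement of the vectors $x_i-x_0$, $1\leq i<p$. Then, for a constant $c>0$,
\begin{equation}\label{eq:pins}
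\Vol_k^{x_0,\ldots,x_{p-1}}(E)=c\,\Vol_{k-p+1}^0(F),
\qquad
\omega(F)\geq\dimH(F)-1\geq\dimH(E)-p.
\end{equation}

\begin{lemma}[Projection without loss]\label{lem:no-loss}
Suppose that the compact set $F$ spans $\R^n$, and that $0\leq t<\min\{\omega(F),n-2\}$. Then $\omega(P_{x^\perp}F)>t$ for some $x\in F\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix a basis contained in $F$. Projective space is covered by finitely many affine charts, each containing the $n$ lines spanned by the basis vectors. In one of them, the image $X\subset\R^{n-1}$ of $F\setminus\{0\}$ has dimension $\omega(F)$, and it lies in no $(n-2)$-plane. By Theorem~\ref{thm:ren}, the radial projection of $X$ from some point $\R x\in X$ has dimension greater than $t$. Projective lines through $\R x$ correspond smoothly to lines through the origin in $x^\perp$, and under this correspondence radial projection becomes $P_{x^\perp}$.
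\end{proof}

\begin{proposition}[Reduction to triangles]\label{prop:triangles}
Let $j\geq3$, and let $F\subset\R^n$ be compact. If
\begin{equation*}
\omega(F)>\max\Big\{j-2,\frac{n-j+3}{2}\Big\},
\end{equation*}
then $\Vol_j^0(F)$ has nonempty interior.
\end{proposition}

\begin{proof}
Replacing $\R^n$ by the span of $F$ preserves the hypothesis. Then $n-1\geq\omega(F)>j-2$, so $n\geq j$.

If $j=3$, then $\omega(F)>n/2$. Apply Theorem~\ref{thm:PP}(2) to the part of $F$ outside a small open ball about the origin. It gives $x\in F\setminus\{0\}$ with $\dimH(P_{x^\perp}F)>n/2$. Theorem~\ref{thm:PP}(1) in $x^\perp\simeq\R^{n-1}$ and \eqref{eq:rank-drop} give the conclusion.

If $j\geq4$, put $t=\max\{j-3,(n-j+3)/2\}$. Since $n\geq j\geq4$, we have $t<n-2$. Lemma~\ref{lem:no-loss} gives $x$ with $\omega(P_{x^\perp}F)>t$. This is the hypothesis for rank $j-1$ in dimension $n-1$, and we conclude by induction and \eqref{eq:rank-drop}.
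\end{proof}

\begin{proposition}[Reduction to a fixed rank]\label{prop:fixed-rank}
For every $0<\sigma<1$ there is an integer $j_0$ such that the following holds for $j\geq j_0$. If $F\subset\R^n$ is compact and $\omega(F)>\max\{j-2,\sigma n\}$, then $\Vol_j^0(F)$ has nonempty interior.
\end{proposition}

\begin{proof}
Let $k$ and $d_0$ be as in Theorem~\ref{thm:decay}, and put $j_0=d_0+2$ and $t=\max\{j-2,\sigma n\}$. We show by induction on $i$, for $k\leq i\leq j$, that $\Vol_i^0(F')$ has nonempty interior whenever $F'\subset\R^{n'}$ is compact, $n'\leq n$ and $\omega(F')>t$.

For $i=k$ this is Corollary~\ref{cor:fixed-rank}, because $\dimH(F')>t\geq\max\{\sigma n',d_0\}$. Let $i>k$. We may assume that $F'$ spans $\R^{n'}$, and then $n'\geq i\geq4$. If $t<n'-2$, apply Lemma~\ref{lem:no-loss}, the induction hypothesis and \eqref{eq:rank-drop}. If $t\geq n'-2$, then $t\geq\max\{i-2,(n'-i+3)/2\}$, and Proposition~\ref{prop:triangles} applies.
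\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\sigma<1$. Take $j_0$ from Proposition~\ref{prop:fixed-rank} with $\sigma/2$ in place of $\sigma$, and put $k_0=j_0+1\geq5$. Let $F\subset\R^{d-1}$ be as in \eqref{eq:pins} with $p=2$. Since $\max\{k-1,\sigma d\}\geq4$,
\begin{equation*}
\omega(F)>\max\{k-1,\sigma d\}-2\geq\max\{k-3,\sigma d/2\}.
\end{equation*}
Proposition~\ref{prop:fixed-rank} with $j=k-1$ completes the proof.
\end{proof}

\begin{remark}[More pins]
By \eqref{eq:pins} and Proposition~\ref{prop:fixed-rank}, any $p\geq1$ affinely independent vertices may be prescribed if $k-p+1\geq j_0$ and $\dimH(E)>\max\{k-1,\sigma d+p\}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For $p\geq1$, combine \eqref{eq:pins} with Proposition~\ref{prop:triangles}, taking $j=k-p+1$ and $n=d-p+1$. For $p=0$, let $n\geq k$ be the dimension of the affine span of $E$. Both $\dimH(E)$ and $n-1$ exceed $t=\max\{k-2,(n-k+3)/2\}$. Theorem~\ref{thm:ren} gives $x_0\in E$ with $\omega(E-x_0)>t$, and Proposition~\ref{prop:triangles} applies to $E-x_0$.
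\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full-rank}]
Each projection along a vector lowers Hausdorff dimension by at most one. By \eqref{eq:pins} and repeated use of \eqref{eq:rank-drop}, it suffices to show that $\Vol_3^0(F)$ has nonempty interior when $F\subset\R^3$ is compact and $\dimH(F)>2$.

We use slicing, as in \cite{SY}. The image of $F\setminus\{0\}$ in the projective plane has dimension greater than $1$. By Marstrand's slicing theorem \cite[Theorem~10.10]{Mattila}, the lines that meet it in at least two points have positive measure. Hence the unit vectors $\theta$ for which $\theta^\perp$ is spanned by two points $x_1,x_2\in F$ have positive measure. Since $\dimH(F)>2$, the set $\{\theta\cdot x:x\in F\}$ has nonempty interior for almost every $\theta$ \cite[Corollary~6.2]{PS}. Choose $\theta$ with both properties, and use the identity $|x_1\wedge x_2\wedge x|=|x_1\wedge x_2|\,|\theta\cdot x|$.
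\end{proof}

\section{Future directions}\label{sec:future}

The lower bound \eqref{eq:lower} forces $k_0\geq1/(2\sigma)$ in Theorem~\ref{thm:main}. Our value is far larger, because of Ramsey's theorem and the unspecified exponent in Theorem~\ref{thm:ABC}. We have not been able to close this gap.

\begin{question}[The optimal order]
Is there an absolute constant $C$ such that $\Vol_k^{x_0,y}(E)$ has nonempty interior whenever $\dimH(E)>\max\{k-1,Cd/k\}$?
\end{question}

A positive answer would give the sharp threshold $k-1$ for $d\leq ck^2$. By \eqref{eq:lower}, this range could not be extended beyond $d=2k(k-1)$.

It is also natural to ask whether a whole base can be fixed at the threshold of Theorem~\ref{thm:main}, as it is at the threshold \eqref{eq:BFIOP}. Our argument allows Ramsey's theorem to choose, at each scale, the vertices that produce the cancellation, so it cannot single out one of them in advance. Finally, for two prescribed vertices our results leave \eqref{eq:PP} unchanged when $k=3$, and when $k=4<d$.

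\end{document}
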